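\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\JJ}{\mathrm J}
\newcommand{\ri}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Least Curved Real Hypersurfaces in $\CH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the shape operator $A$ of an arbitrary
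complete real hypersurface in complex hyperbolic space $\CH^n$, $n\ge2$.
For $n\ge 6$ and holomorphic sectional curvature $-4$, it gives
$\sup|A|^2\ge2$. Equality holds for bisectors and fans, which are therefore
as close to totally geodesic as a complete hypersurface can be. Every
hypersurface attaining the bound has bottom of spectrum $(2n-1)^2/4$ and has
a fan as a pointed limit. Nothing is assumed about the mean curvature, the
structure vector, or the behavior at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $\CP^n$ and $\CH^n$, $n\ge2$, contain no totally geodesic real
hypersurfaces. This paper asks what the next best hypersurfaces are. We look for
\begin{itemize}
\item the least curved complete hypersurfaces of $\CH^n$;
\item the least curved closed hypersurfaces of $\CP^n$ and of quotients of $\CH^n$.
\end{itemize}
The first problem is our main concern. The second is much easier, and its
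answer is quite different.

\subsection{History of the first problem}
The absence of totally umbilic hypersurfaces goes back to Tashiro and
Tachibana \cite{TT}; see also \cite{NR}. It comes from the Codazzi equation,
which bounds $|\nabla A|$ from below. There is no such pointwise bound for
$|A|$, since the exponential image of a hyperplane has $A=0$ at its center.
Any lower bound for $|A|$ must be global.

Two families have served as substitutes for hyperplanes. The Hopf
hypersurfaces are those whose structure vector is principal. Ivey and Ryan
\cite{IR} showed that in $\CH^2$ they exist in abundance even when the
corresponding principal curvature is small. Their remaining principal
curvatures cannot all be small, however (see Remark \ref{hopfremark}). The
other family consists of the bisectors, which Mostow \cite{Mostow} used as
faces of fundamental polyhedra, and their limits, the fans. Both are minimal
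and are foliated by totally geodesic complex hyperplanes
\cite{Goldman,GG,LR}. The fan is homogeneous, and is also known as the
Lohnherr hypersurface \cite{Berndt98,LR}.

It is natural to expect that no complete hypersurface is flatter than a
bisector, but we know of no earlier theorem to this effect. The closest
results concern special classes. Dom\'inguez-V\'azquez and P\'erez-Barral
\cite{DP} classified the ruled hypersurfaces with $|A|$ constant. Fetcu and
Nardulli \cite{FN} used a Simons formula to exclude compact minimal
hypersurfaces with $|A|^2\le\sqrt{n^2+12n+12}-n-4$ in the hyperbolic case.
Their constant is less than $2$, and tends to $2$ as $n\to\infty$.

We show that $2$ is the sharp constant among all complete hypersurfaces when
$n\ge6$ (Corollary \ref{cor}). This is a case of a sharp inequality that has a
version in every dimension (Theorem \ref{main}). We do not determine the best
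constant for $|A|^2$ itself when $2\le n\le5$.

\subsection{History of the second problem}
Lawson \cite{Lawson} proved that a closed minimal hypersurface of $\CP^n$ has
$\max|A|^2\ge2(n-1)$, and this was extended to complete minimal hypersurfaces
in \cite{FN}. Without minimality, the natural tool is Yano's formula
\cite{Yano} for the structure vector, which has long been used in this
subject. We record the sharp bounds that it gives in \S\ref{closedsec}, for
comparison with the main result. They grow like $\sqrt n$, and the extremal
hypersurfaces are Hopf.

\subsection{Notation and Definitions}
The ambient space has holomorphic sectional curvature $4c$ and complex
structure $\JJ$. We take $c=-1$ except where $\CP^n$ is mentioned, when $c=1$.
Hypersurfaces are smooth, connected and immersed, and need not be proper. We
assume that a unit normal $\xi$ is given, as can be arranged by passing to a
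double cover. Throughout,
$$m=2n-1=\dim M .$$
The structure vector $W$ and the tensor $\varphi$ are defined by $\JJ W=\xi$
and $\varphi X=\JJ X-\ip XW\xi$. Norms of operators are Hilbert--Schmidt
norms, so $|A|^2$ is the sum of the squares of the principal curvatures. With
$\nabla$ the connection of $M$, we have (see \cite{NR})
\begin{gather}
\nabla_XW=\varphi AX,\qquad
(\nabla_X\varphi)X'=\ip{X'}WAX-\ip{AX}{X'}W,\label{basic}\\
\ip{(\nabla_XA)X'-(\nabla_{X'}A)X}{W}=-2c\ip{\varphi X}{X'},\label{codazzi}\\
\Ric(X,X)=(m+2)c|X|^2-3c\ip XW^2+(\tr A)\ip{AX}X-|AX|^2.\label{ricci}
\end{gather}
The bottom of the spectrum $\lambda_0(M)$ is the infimum of
$\int|\nabla f|^2/\int f^2$ over nonzero compactly supported $f$.

\subsection{Our approach}
We use the $1$-form $\zeta=\ip{AW}{\cdot\,}$. In \cite{IR} this form is
required to be a constant multiple of $\ip W{\cdot\,}$, and its exterior
derivative produces a differential system. Here nothing is required of it.
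The Codazzi equation says that, when $A$ is small, $d\zeta$ is close to twice
the K\"ahler form. The K\"ahler form of $M$ then nearly has a small primitive,
and this pushes $\lambda_0(M)$ up. The Gauss equation bounds the Ricci
curvature from below, and this pushes $\lambda_0(M)$ down. We show that the
two effects are incompatible below the curvature of a fan.

To do so, we integrate a Bochner formula against the Green's function of $M$.
This way of integrating is due to Li and Wang \cite{LW} and to Munteanu
\cite{Munteanu}, who used it to bound $\lambda_0$ on K\"ahler manifolds. The
new ingredient is the vector field of Proposition \ref{bochner}. It uses
$d\zeta$ to make the Bochner formula exact on a fan, and its divergence
contains no derivatives of $A$.

\section{Setup and Statement of Results}

\subsection{Splitting the Shape Operator}
Write
$$AW=\alpha W+U,\quad U\perp W,\qquad \beta=|U|,\qquad Y=\varphi U=\nabla_WW .$$
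Let $A_0$ be the restriction of $A$ to $W^\perp$ followed by projection to
$W^\perp$, and put
$$Q=\alpha^2+|A_0|^2,\qquad\text{so that}\qquad |A|^2=2\beta^2+Q .$$
Thus $M$ is Hopf when $\beta=0$. It is ruled (foliated by pieces of totally
geodesic complex hyperplanes) when $A_0=0$.

\subsection{Ruled Examples}\label{examples}
Regard $\CH^n$ as the quotient by $S^1$ of the set $\ip zz=-1$ in $\C^{1,n}$.
Take a complete unit speed curve with geodesic curvature $k$ in a totally
geodesic $\CH^1$. A horizontal lift $\gamma$ to $\C^{1,1}$ satisfies
$\gamma''=\gamma+k\ri\gamma'$. The points
$$z=(\cosh r\ \gamma(\tau),\ \sinh r\ w),\qquad r\ge0,\quad w\in S^{2n-3}\subset\C^{n-1},$$
project to a complete ruled hypersurface. Its normal lifts to
$(\ri\gamma',0)$, and $W$ lifts to $(\gamma',0)$. Differentiating the normal
and using $(\gamma,0)=\cosh r\ z-\sinh r\ \partial_rz$, we find
\begin{equation}\label{ruled}
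A_0=0,\qquad \alpha=\frac{k}{\cosh r},\qquad\beta=\tanh r .
\end{equation}
For $k=0$ this is a \emph{bisector}, and $|A|^2=2\tanh^2r$. For $k^2=2$ it is
the inhomogeneous example with $|A|^2=2$ found in \cite{DP}.

A \emph{fan} is obtained by attaching orthogonal complex hyperplanes along a
horocycle in a totally geodesic real hyperbolic plane. It has $Q=0$ and
$\beta=1$, so its principal curvatures are $1$, $-1$ and $0$. By Lohnherr and
Reckziegel \cite{LR}, fans are the only complete ruled hypersurfaces in
$\CH^n$ with constant principal curvatures.

\subsection{Main Result}
\begin{definition}
A number $\kappa$ is \emph{admissible} for $\CH^n$ if either
$$\kappa=\frac6{\sqrt{2n-1}}\ \text{ and }\ n\ge2,\qquad\text{or}\qquad
\kappa=\frac12\ \text{ and }\ n\ge6 .$$
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a complete real hypersurface in $\CH^n$, and let $\kappa$ be admissible.
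\begin{enumerate}
\item We have $\sup_M(\beta^2+\kappa Q)\ge1$.
\item If equality holds, then $\sup_M\beta=1$ and $\lambda_0(M)=(2n-1)^2/4$.
\item If equality holds, then there are points $p_j\in M$ and holomorphic
isometries $F_j$ of $\CH^n$ such that the pointed hypersurfaces $F_j(M,p_j)$
converge to a fan, in the $C^1$ sense on compact sets.
\end{enumerate}
\end{theorem}

Equality holds for fans. By \eqref{ruled}, it also holds for the ruled
hypersurface over any curve with $k^2\le1/\kappa$. So the inequality is sharp
for every $n$, and the extremal hypersurfaces depend on at least one
arbitrary function. Taking $\kappa=1/2$ gives

\begin{cor}\label{cor}
Every complete real hypersurface in $\CH^n$, $n\ge6$, satisfies
$$\sup|A|^2\ge2 .$$
Equality holds for bisectors and fans.
\end{cor}

The other value of $\kappa$ shows that a hypersurface on which $\beta$ stays
away from $1$ is far more curved than a bisector when $n$ is large.

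\begin{cor}\label{cor2}
If $\beta\le\beta_0<1$ on a complete real hypersurface in $\CH^n$, $n\ge2$, then
$\sup|A|^2\ge\frac16(1-\beta_0^2)\sqrt{2n-1}$.
\end{cor}

\begin{remark}
The order $1/\sqrt n$ of $\kappa$ is optimal. The tube of radius $r$ over
$\CH^{n-1}$ has $\beta=0$ and $Q=m\tanh^2r+\coth^2r+2$, whose minimum is
$2(\sqrt m+1)$. Hence Assertion 1 fails for $\kappa<1/(2\sqrt m+2)$.
\end{remark}

\subsection{Closed Hypersurfaces}\label{closedsec}
\begin{prop}\label{closed}
Let $M$ be a closed real hypersurface.
\begin{enumerate}
\item If the ambient space is $\CP^n$, $n\ge2$, then
$\int_M|A|^2\ge2(\sqrt m-1)\vol M$. Equality holds exactly for geodesic spheres
of radius $r$ with $\tan^4r=m$.
\item If the ambient space is a complex hyperbolic manifold of dimension
$n\ge6$, then $\int_M|A|^2\ge2(\sqrt m+1)\vol M$. Equality holds exactly when
$M$ is locally congruent to the tube of radius $r$ over $\CH^{n-1}$ with
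$\coth^4r=m$.
\end{enumerate}
\end{prop}

\section{Proofs}

\subsection{Structure Equations}
On $W^\perp$, write $A_0=A_++A_-$, where $A_+$ commutes with $\varphi$ and
$A_-$ anticommutes with it. These parts are orthogonal, and $\tr A_-=0$. Set
\begin{gather*}
h=\tr A_0,\qquad\rho^2=\alpha^2+|A_+|^2,\qquad\sigma=|A_-|,\\
P=\alpha h+\sigma^2-|A_+|^2,\qquad\delta=1-\beta^2 .
\end{gather*}
Then $Q=\rho^2+\sigma^2$ and $h^2\le(m-1)|A_+|^2$.

\begin{lemma}\label{structure}
On any real hypersurface,
\begin{gather}
d\zeta(X,X')=2\ip{\varphi AX}{AX'}-2c\ip{\varphi X}{X'},\label{dzeta}\\
\dv Y=(m-1)c-\beta^2+P,\label{yano}\\
-(\sqrt m+1)\rho^2+2\sigma^2\le2P\le(\sqrt m-1)\rho^2+2\sigma^2.\label{Pbound}
\end{gather}
Equality on the left or right of \eqref{Pbound} holds exactly when
$A_+=\lambda I$, with $\alpha=(1-\sqrt m)\lambda$ or
$\alpha=(1+\sqrt m)\lambda$ respectively.
\end{lemma}

\begin{proof}
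Equation \eqref{dzeta} follows from \eqref{basic} and \eqref{codazzi}. Since
$\dv W=\tr(\varphi A)=0$, Yano's formula reads
$$\dv(\nabla_WW)=\Ric(W,W)+\tr(\varphi A\varphi A).$$
Here $\Ric(W,W)=(m-1)c+\alpha h-\beta^2$ and
$\tr(\varphi A\varphi A)=\sigma^2-|A_+|^2$, which gives \eqref{yano}.

Finally, write $A_+=\lambda I+A_\circ$ with $A_\circ$ traceless. Then
$2\alpha h-2|A_+|^2$ is the sum of $-2|A_\circ|^2$ and a quadratic form in
$(\alpha,\sqrt{m-1}\,\lambda)$ with matrix
$$\begin{pmatrix}0&\sqrt{m-1}\\ \sqrt{m-1}&-2\end{pmatrix}.$$
The eigenvalues are $-1\pm\sqrt m$, and the eigenvectors are given by
$\alpha=(1\pm\sqrt m)\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Integrate \eqref{yano} and use \eqref{Pbound}. For $c=1$ we get
$$2(m-1)\vol M=\int(2\beta^2-2P)\le(\sqrt m+1)\int|A|^2 .$$
For $c=-1$ and $m\ge11$ we have $\sqrt m-1>2$, so
$$2(m-1)\vol M=\int(2P-2\beta^2)\le(\sqrt m-1)\int|A|^2 .$$
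Equality means that $\beta=0$, $A_0=\lambda I$ and
$\alpha=(1-c\sqrt m)\lambda$. In that case $Y=0$, and \eqref{yano} gives
$\lambda^4=1/m$. By the classification of Hopf hypersurfaces with constant
principal curvatures \cite{Kimura,Berndt89}, $M$ is a geodesic sphere with
$|\lambda|=\cot r$ in $\CP^n$, and locally a tube over $\CH^{n-1}$ with
$|\lambda|=\tanh r$ in the hyperbolic case. These hypersurfaces do give equality.
\end{proof}

\begin{remark}\label{hopfremark}
On a Hopf hypersurface in $\CH^n$, \eqref{yano} says that $P=m-1$. By
\eqref{Pbound}, $|A|^2\ge\min\{m-1,\,2(\sqrt m+1)\}$ at every point, however
small $\alpha$ may be.
\end{remark}

From now on $c=-1$, so that
\begin{equation}\label{yano2}
\dv Y=\delta+P-m .
\end{equation}

\subsection{A Bochner Formula}
Let $v$ be a function on an open subset of $M$ such that $e^{-v}$ is harmonic.
Put
$$g=\nabla v,\qquad x=|g|^2,\qquad B=\nabla^2v,\qquad\text{so that}\quad\tr B=x .$$
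We regard $B$ both as a bilinear form and as an operator. For a vector field
$V$, let
$$\D V=e^v\dv(e^{-v}V)=\dv V-\ip Vg .$$
Write $g=g_0+aW$ with $g_0\perp W$, and set
$$Z=\varphi g,\qquad s=-\ip Yg=\ip UZ,\qquad t=\ip Ug=\ip YZ .$$
Since $U$ and $Y$ are orthogonal vectors of length $\beta$ in $W^\perp$,
\begin{equation}\label{st}
s^2+t^2\le\beta^2|g_0|^2 .
\end{equation}
At each point choose a unit vector $e\in W^\perp$ with $g_0=|g_0|e$, and let
$p=A_+e$ and $q=A_-e$. Then
\begin{equation}\label{pq}
A_0g_0=|g_0|(p+q),\qquad A_0Z=|g_0|\varphi(p-q).
\end{equation}
As $e$ and $\varphi e$ are orthonormal and $|A_\pm\varphi e|=|A_\pm e|$, we have
\begin{equation}\label{pqbound}
|p|^2\le\tfrac12\rho^2,\qquad|q|^2\le\tfrac12\sigma^2 .
\end{equation}

\begin{prop}\label{bochner}
The vector field
\begin{equation}\label{Vdef}
V=Bg-\tfrac12xg+2\bigl(\zeta(Z)g-\zeta(g)Z\bigr)-2m^2Y
\end{equation}
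satisfies
\begin{multline}\label{DV}
\D V\ge\frac{(x-m^2)^2}m+m^2\bigl((m-2)\delta-2P\bigr)+|g_0|^2(2\delta-K_0)\\
+\Bigl(m+1-\frac{\alpha^2}4-\alpha h\Bigr)a^2+4a\ip Y{A_0Z},
\end{multline}
where
$$K_0=\tfrac12\alpha^2+|p+q|^2-4|p|^2+4|q|^2-(h-\alpha)\ip{p+q}e .$$
\end{prop}

\begin{proof}
Since $\nabla x=2Bg$ and $\Delta v=x$, the usual Bochner formula gives
\begin{equation}\label{B1}
\D(xg)=2B(g,g),\qquad\D(Bg-\tfrac12xg)=|B|^2+\Ric(g,g).
\end{equation}
We have $Ag=A_0g_0+aU+(t+\alpha a)W$ and $\tr A=h+\alpha$. Hence, by \eqref{ricci},
\begin{multline}\label{B2}
\Ric(g,g)=-(m+2)x+3a^2+(h+\alpha)\ip{A_0g_0}{g_0}-|A_0g_0|^2-t^2\\
+2a\bigl(ht-\ip{A_0g_0}U\bigr)+a^2(\alpha h-\beta^2).
\end{multline}

Next, $\zeta(Z)=s$, $\zeta(g)=t+\alpha a$ and $\ip Zg=0$. Therefore
\begin{equation}\label{B3}
\D\bigl(\zeta(Z)g-\zeta(g)Z\bigr)=d\zeta(g,Z)+\zeta([g,Z])-\zeta(g)\dv Z .
\end{equation}
By \eqref{basic}, $\nabla_XZ=\varphi BX+aAX-\ip{AX}gW$. It follows that
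$$\dv Z=ah-t,\qquad[g,Z]=\varphi Bg-BZ+aAg-\ip{Ag}gW .$$
Using \eqref{dzeta}, the three terms in \eqref{B3} are
\begin{align*}
d\zeta(g,Z)&=2|g_0|^2+2\ip{\varphi A_0g_0}{A_0Z}+2a\ip Y{A_0Z},\\
\zeta([g,Z])&=-B(Y,g)-B(Z,AW)+a\ip{A_0g_0}U+a^2\beta^2\\
&\qquad-\alpha\ip{A_0g_0}{g_0}-\alpha at,\\
-\zeta(g)\dv Z&=t^2-aht+\alpha at-\alpha ha^2 .
\end{align*}
Let $C$ be the symmetric part of $Y\otimes g+Z\otimes AW$. Add twice
\eqref{B3} to the second equation in \eqref{B1}. The multiples of
$a(ht-\ip{A_0g_0}U)$ cancel, and with \eqref{pq} we obtain
\begin{multline}\label{B4}
\D(V+2m^2Y)=|B|^2-2\ip BC-mx+a^2(1+\beta^2-\alpha h)+t^2\\
+4a\ip Y{A_0Z}+|g_0|^2\bigl(2+\tfrac12\alpha^2-K_0\bigr).
\end{multline}
Now $\tr C=-s+s=0$ and $\tr B=x$, so
$$|B|^2-2\ip BC=|B-C|^2-|C|^2\ge\frac{x^2}m-|C|^2 .$$
Expanding $|C|^2$ and using \eqref{st},
\begin{align*}
|C|^2&=\tfrac12(\beta^2x+s^2)+\tfrac12\bigl((\alpha^2+\beta^2)|g_0|^2+s^2\bigr)+t(t+\alpha a)\\
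&\le\bigl(2\beta^2+\tfrac12\alpha^2\bigr)|g_0|^2+\tfrac12\beta^2a^2+\alpha at .
\end{align*}
Substitute this in \eqref{B4}, discard the term $\frac12\beta^2a^2$, and use
$t^2-\alpha at\ge-\frac14\alpha^2a^2$. The result is
\begin{multline}\label{B5}
\D(V+2m^2Y)\ge\frac{x(x-m^2)}m+|g_0|^2(2\delta-K_0)\\
+\Bigl(1-\frac{\alpha^2}4-\alpha h\Bigr)a^2+4a\ip Y{A_0Z}.
\end{multline}

Finally, \eqref{yano2} gives $\D Y=s+\delta+P-m$. Since
$|g+mY|^2=x-2ms+m^2\beta^2$, we get
$$x-m^2-2m\,\D Y=|g+mY|^2+m\bigl((m-2)\delta-2P\bigr).$$
Also $|g+mY|^2\ge a^2$ and $x(x-m^2)/m=(x-m^2)^2/m+m(x-m^2)$. Together with
\eqref{B5}, these relations prove \eqref{DV}.
\end{proof}

\subsection{Pointwise Estimates}
For the rest of the proof, $\kappa$ is admissible and we assume that
$\beta^2+\kappa Q\le1$ on $M$. Equivalently,
\begin{equation}\label{hyp}
\kappa Q\le\delta\le1 .
\end{equation}
In particular, $A$ is bounded. We refer to $\kappa=6/\sqrt m$, $m\ge3$, as
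Case I, and to $\kappa=1/2$, $m\ge11$, as Case II.

In Case I, \eqref{Pbound} gives $2P\le\frac65\sqrt m\,Q\le\frac15m\delta$.
In Case II it gives $2P\le(\sqrt m-1)Q\le2(\sqrt m-1)\delta$. So in both cases
\begin{equation}\label{Ppos}
(m-2)\delta-2P\ge\tfrac25\delta .
\end{equation}

\begin{lemma}\label{pointwise}
Under the assumption \eqref{hyp},
\begin{equation}\label{two}
\D V\ge\frac{m^2}{30}\,\delta
\qquad\text{and}\qquad
\D V\ge\frac{(x-m^2)^2}m-\frac{4+\sqrt m}\kappa\,x\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=2$ in Case I and $\nu=1/2$ in Case II. We have $\alpha^2\le Q$,
$|\alpha h|\le\frac12\sqrt{m-1}\,Q$ and $Q\le1/\kappa$. Hence the coefficient
of $a^2$ in \eqref{DV} is at least
$$m+1-\frac m{12}-\frac{\sqrt m}{24}\ge2\ \text{ in Case I},\qquad
m+\frac12-\sqrt{m-1}\ge8\ \text{ in Case II}.$$
In both cases it is at least $4/\nu$. Since $|Y|\le1$, \eqref{pq} gives
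$$\frac4\nu a^2+4a\ip Y{A_0Z}\ge-\nu|g_0|^2|p-q|^2 .$$
Put $K=K_0+\nu|p-q|^2$ and $\Lambda=\max(K-2\delta,0)$. Then \eqref{DV} implies
\begin{equation}\label{DV2}
\D V\ge\frac{(x-m^2)^2}m+m^2\bigl((m-2)\delta-2P\bigr)-x\Lambda .
\end{equation}

Let $b=|h-\alpha|$, so that $b\le\sqrt m\,\rho$ by the Cauchy--Schwarz
inequality. As $\nu\le2$, \eqref{pqbound} gives
\begin{equation}\label{Kcrude}
\begin{aligned}
K&\le\tfrac12\alpha^2-|p|^2-2\ip pq+7|q|^2+b(|p|+|q|)\\
&\le\tfrac12\alpha^2+8|q|^2+\sqrt m\,Q\le(4+\sqrt m)Q .
\end{aligned}
\end{equation}
The second inequality in \eqref{two} follows from \eqref{hyp}, \eqref{Ppos},
\eqref{DV2} and \eqref{Kcrude}.

For the first, we use
$(x-m^2)^2/m-(x-m^2)\Lambda\ge-m\Lambda^2/4$ in \eqref{DV2} to get
$$\frac{\D V}{m^2}\ge(m-2)\delta-2P-\Lambda-\frac{\Lambda^2}{4m}.$$
Where $\Lambda=0$, we are done by \eqref{Ppos}. Where $\Lambda=K-2\delta>0$,
we must show that
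\begin{equation}\label{goal}
K+2P+\frac{\Lambda^2}{4m}\le\Bigl(m-\frac1{30}\Bigr)\delta .
\end{equation}

\emph{Case I.} By \eqref{Kcrude},
$\Lambda\le K\le\frac{10}3\sqrt m\,Q\le\frac59m\delta$. The left side of
\eqref{goal} is therefore at most
$(\frac59+\frac15+\frac{25}{324})m\delta\le\frac9{10}m\delta$, which suffices.

\emph{Case II.} Now $\nu=1/2$. Maximizing over $|p|$,
\begin{equation}\label{Kfine}
\begin{aligned}
K&\le\tfrac12\alpha^2-\tfrac52|p|^2+|p|(|q|+b)+\tfrac{11}2|q|^2+b|q|\\
&\le\tfrac12\alpha^2+\tfrac{28}5|q|^2+\tfrac65b|q|+\tfrac1{10}b^2 .
\end{aligned}
\end{equation}
We will find constants $l_i,\mu_i$ such that
\begin{gather}
K-Q\le l_1\rho^2+l_2\sigma^2,\qquad K+2P\le\mu_1\rho^2+\mu_2\sigma^2,\label{lmu}\\
\mu_i+\frac{l_i^2}{2m}\le\frac m2-\frac1{60}\qquad(i=1,2).\label{numbers}
\end{gather}
This will prove \eqref{goal}. Indeed $Q\le2\delta\le2$, so $\Lambda\le K-Q$, and
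the Cauchy--Schwarz inequality gives
$\Lambda^2\le Q(l_1^2\rho^2+l_2^2\sigma^2)\le2(l_1^2\rho^2+l_2^2\sigma^2)$.
The left side of \eqref{goal} is then at most $(\frac m2-\frac1{60})Q$.

Suppose $m=11$. Using $\frac65b|q|\le\frac25b^2+\frac9{10}|q|^2$ in
\eqref{Kfine}, we get
$$K\le\tfrac12\alpha^2+\tfrac12b^2+\tfrac{13}4\sigma^2 .$$
Since $b^2\le11\rho^2$, we may take $l_1=5$ and $l_2=9/4$. Moreover,
$\alpha h\le\frac52\alpha^2+\frac1{10}h^2$ and $h^2\le10|A_+|^2$, so
$$K+2P\le\alpha^2+\alpha h+\tfrac12h^2-2|A_+|^2+\tfrac{21}4\sigma^2
\le\tfrac72\alpha^2+4|A_+|^2+\tfrac{21}4\sigma^2 .$$
We take $\mu_1=4$ and $\mu_2=21/4$. Then \eqref{numbers} holds, because
$4+\frac{25}{22}$ and $\frac{21}4+\frac{81}{352}$ are both less than
$\frac{11}2-\frac1{60}$.

Suppose $m\ge13$. Using $\frac65b|q|\le\frac3{20}b^2+\frac{12}5|q|^2$ instead, we get
$$K\le\tfrac12\alpha^2+\tfrac14b^2+4\sigma^2 .$$
We may take $l_1=m/4$ and $l_2=3$. Since
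$\frac32\alpha h\le\frac92\alpha^2+\frac18h^2$,
\begin{align*}
K+2P&\le\tfrac34\alpha^2+\tfrac32\alpha h+\tfrac14h^2-2|A_+|^2+6\sigma^2\\
&\le\tfrac{21}4\alpha^2+\bigl(\tfrac38(m-1)-2\bigr)|A_+|^2+6\sigma^2 .
\end{align*}
We take $\mu_1=(3m+5)/8$ and $\mu_2=6$. The left sides of \eqref{numbers} are
$(13m+20)/32$ and $6+9/(2m)$, and both are less than $\frac m2-\frac1{60}$.
\end{proof}

\subsection{Proof of Main Result}\label{mainproof}
Let $M$ be complete and satisfy \eqref{hyp}. We will show that $\inf\delta=0$.
This proves Assertion 1, together with the first claim of Assertion 2.

\begin{lemma}\label{spectrum}
We have $\lambda_0(M)\ge m^2/4$.
\end{lemma}

\begin{proof}
This is Barta's argument \cite{Barta}. For compactly supported $f$, expand
$0\le\int|\nabla f-\frac m2fY|^2$ and integrate by parts. By \eqref{yano2},
\begin{align*}
\int|\nabla f|^2&\ge\int f^2\Bigl(-\frac m2\dv Y-\frac{m^2}4\beta^2\Bigr)\\
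&=\int f^2\Bigl(\frac{m^2}4+\frac m4\bigl((m-2)\delta-2P\bigr)\Bigr).
\end{align*}
Now apply \eqref{Ppos}.
\end{proof}

Since $\lambda_0(M)>0$, the manifold $M$ is noncompact and has a minimal
positive Green's function $u$, with pole at any chosen point $o$ (see
\cite{Li}). It is the increasing limit of the Dirichlet Green's functions
$u_j$ of an exhaustion. Let $v=-\log u$ on $M\setminus\{o\}$, and use the
notation of Proposition \ref{bochner}. We write $N_R(y)$ for the intrinsic
ball of radius $R$ about $y\in M$.

\begin{lemma}\label{green}
There is a constant $C_0$ with $|g|\le C_0$ outside $N_1(o)$, and $v\to+\infty$
at infinity. For every $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{coarea}
\int_M\psi(v)\,x\,e^{-v}=\int_\R\psi .
\end{equation}
\end{lemma}

\begin{proof}
The curvature of $M$ is bounded because $A$ is. So the first claim is the
gradient estimate of Cheng and Yau \cite{CY} for positive harmonic functions.

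Let $\theta$ vanish near $o$ and equal $1$ outside $N_1(o)$. Then
$$\lambda_0(M)\int\theta^2u_j^2\le\int|\nabla(\theta u_j)|^2
=\int|\nabla\theta|^2u_j^2\le\int|\nabla\theta|^2u^2 ,$$
so $u$ is square integrable outside $N_1(o)$.

Let $k_0>0$ bound $|A|$. A unit speed geodesic of $M$ is a curve of curvature
at most $k_0$ in $\CH^n$. Let $f(\tau)$ be half its squared ambient distance
from its initial point. Since $\CH^n$ is a Hadamard manifold,
$f''\ge1-k_0\tau$. Thus $M$ has no geodesic loop shorter than $1/k_0$. By
Klingenberg's lemma its injectivity radius is bounded below, and so are the
volumes of its unit balls. For $y$ far from $o$, the gradient bound now gives
$u(y)^2\le\mathrm{const}\cdot\int_{N_1(y)}u^2$, and this tends to $0$ as
$y\to\infty$.

Finally, let $\Psi(\tau)=\int_\tau^\infty\psi$. The function $\Psi(v)$ has
compact support and equals $\int_\R\psi$ near $o$. By the defining property of
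$u$, we have $\int\ip{\nabla u}{\nabla\Psi(v)}=\int_\R\psi$, which is
\eqref{coarea}.
\end{proof}

Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$ and $\chi>0$ on
$[\frac54,\frac74]$. For large $\ell$, let $\psi(\tau)=\chi(\tau/\ell)^2$.
Then $\psi(v)$ has compact support outside $N_1(o)$. Define
$$\I(f)=\int_Mf\,\psi(v)\,e^{-v}.$$
In what follows, $O(\cdot)$ refers to the limit $\ell\to\infty$.

By \eqref{coarea}, $\I(x)=\ell$. The Dirichlet integral of
$\chi(v/\ell)e^{-v/2}$ is $\ell/4+O(1/\ell)$, also by \eqref{coarea}, and its
squared $L^2$ norm is $\I(1)$. Hence
\begin{equation}\label{mass}
\frac\ell{C_0^2}\le\I(1)\le\frac{\ell}{4\lambda_0(M)}+O(1/\ell).
\end{equation}

We claim that
\begin{equation}\label{flux}
\I(\D V)=O(1).
\end{equation}
Integrating by parts and using \eqref{Vdef},
$$\I(\D V)=-\int\psi'(v)\bigl(B(g,g)-\tfrac12x^2+2sx+2m^2s\bigr)e^{-v}.$$
For the first term, \eqref{B1} and another integration by parts give
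$$\int\psi'(v)B(g,g)e^{-v}=-\frac12\int\psi''(v)x^2e^{-v}=O(1/\ell),$$
by \eqref{coarea} and the bound $x\le C_0^2$. Since $|s|\le\sqrt x\le C_0$,
the next two terms are bounded by a constant times $\int_\R|\psi'|=O(1)$. For
the last term, the Cauchy--Schwarz inequality and \eqref{mass} give
$$\int|\psi'(v)|\sqrt x\,e^{-v}\le\frac2\ell\,\I(1)^{1/2}
\Bigl(\int\chi'(v/\ell)^2x\,e^{-v}\Bigr)^{1/2}=O(1).$$
This proves \eqref{flux}.

The first inequality in Lemma \ref{pointwise} now yields
\begin{equation}\label{deltamean}
\I(\delta)=O(1).
\end{equation}
But $\I(1)\to\infty$ by \eqref{mass}. Therefore $\inf\delta=0$, and
Assertion 1 is proved.

\subsection{The Case of Equality}
We keep the assumptions of \S\ref{mainproof}. By \eqref{flux},
\eqref{deltamean} and the second inequality in Lemma \ref{pointwise},
$\I((x-m^2)^2)=O(1)$. It follows that
$$|\ell-m^2\I(1)|=|\I(x-m^2)|\le\I\bigl((x-m^2)^2\bigr)^{1/2}\,\I(1)^{1/2}=O(\sqrt\ell).$$
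Thus $\I(1)/\ell\to1/m^2$, and \eqref{mass} gives $\lambda_0(M)\le m^2/4$.
With Lemma \ref{spectrum}, this proves Assertion 2.

For Assertion 3, fix $R>0$ and put
$$\Omega=\{\tfrac54\ell\le v\le\tfrac74\ell\},\qquad
\Omega'=\{\tfrac43\ell\le v\le\tfrac53\ell\}.$$
Let $\ell$ be large and $y\in\Omega'$. By the gradient bound, $N_R(y)\subset\Omega$
and $|v-v(y)|\le C_0R$ on $N_R(y)$. The volumes of balls of radius $R$ are
bounded above, so Fubini's theorem and \eqref{deltamean} give
$$\int_{\Omega'}e^{-v(y)}\Bigl(\int_{N_R(y)}\delta\Bigr)dy
\le C_R\int_\Omega\delta\,e^{-v}=O(1),$$
with $C_R$ independent of $\ell$. On the other hand,
$\int_{\Omega'}e^{-v}\ge\ell/(3C_0^2)$ by \eqref{coarea}. Consequently there
are points $p_j$ with
\begin{equation}\label{balls}
\int_{N_j(p_j)}\delta\longrightarrow0 .
\end{equation}

Move each $p_j$ to a fixed point of $\CH^n$ by a holomorphic isometry. Since
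$A$ is bounded, balls of a fixed radius in $M$ are graphs with uniform $C^2$
bounds. By the Arzel\`a--Ascoli theorem and the usual diagonal argument (as in
\cite{Breuning}), a subsequence converges in $C^1$ on compact sets to a
complete immersed hypersurface $M_\infty$ of class $C^{1,1}$.

Locally, we have graphs $f_j\to f$ in $C^1$ with bounded second derivatives.
They satisfy mean curvature equations
$$a^{ik}(\cdot,f_j,Df_j)\,\partial_i\partial_kf_j=a^0(\cdot,f_j,Df_j)+H_j ,$$
where $H_j=\tr A$. Since $H_j^2\le mQ\le m\delta/\kappa$, \eqref{balls} shows
that $H_j\to0$ in $L^2$. So $f$ solves the minimal hypersurface equation, and
is smooth. Moreover, $a^{ik}(\cdot,f,Df)\,\partial_i\partial_k(f_j-f)\to0$ in
$L^2$, and the interior elliptic estimate gives $f_j\to f$ in
$W^{2,2}_{\mathrm{loc}}$. The shape operators therefore converge in
$L^2_{\mathrm{loc}}$. By \eqref{hyp} and \eqref{balls}, we have $Q=0$ and
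$\beta=1$ on $M_\infty$.

So $M_\infty$ is a complete ruled hypersurface with constant principal
curvatures. By the theorem of Lohnherr and Reckziegel quoted in
\S\ref{examples}, it is a fan. This completes the proof of Theorem \ref{main}.

\section{Afterword}
The form of $V$ is dictated by the fan. There $e^{-v}$ can be taken to be
harmonic with $g=-mY$, and the Hessian $B$ has eigenvalues $0$ and $2m$ on $g$
and $\varphi g$, and $m$ on their orthogonal complement. The inequality
$|B|^2\ge x^2/m$ is thus not sharp. The term built from $\zeta$ replaces $B$
by $B-C$, which on the fan is a multiple of the identity.

The restriction $n\ge6$ in Corollary \ref{cor} enters in Case II of Lemma
\ref{pointwise}, where the contribution of $A_-$ has to be absorbed by $m/2$.
We do not know whether $\sup|A|^2\ge2$ holds for $2\le n\le5$. In those
dimensions Theorem \ref{main} gives only $\sup|A|^2\ge\frac16\sqrt{2n-1}$. Nor
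do we know whether a complete hypersurface can have all its principal
curvatures in a compact subinterval of $(-1,1)$. If it cannot, then bisectors
and fans are extremal for the operator norm of $A$ as well.

\end{document}
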